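# When Random Links Destroy Chimera States, and How Long They Take

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Sinha indicate that a small fraction $p$ of time-varying random links destroys chimera states in rings of circle maps, bistable maps and Stuart–Landau oscillators. We prove almost sure destruction at all the parameter sets of that study, for every $p>0$, every ring size and every initial state (for the oscillators, under fast switching). For the circle maps, one link at a time is enough. We then turn to time scales. For weakly coupled circle maps we find the exact limiting Basin Stability curve, with lifetimes of order $N/p$ or $(N/p)^2$. For bistable maps of coupling range $k$ we find a sharp threshold $\epsilon=1/3$, below which chimeras survive for times exponential in $k$ at every $p$. At $\epsilon=0.2$ their Basin Stability over such times tends to one as $k$ grows, even if every link is random.

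---

Rings of identical nonlinear units are standard models of pattern formation [1]. Among their patterns is the chimera, in which an ordered and a disordered group of sites coexist [2,3]. In finite rings it can be a long transient [4]. Its response to perturbations has been studied for static shortcuts [5], switching links between two populations [6], added phase-space dimensions [7] and randomly reoriented links [8].

The closest work is that of Sinha [9]. She found in simulations on rings of 100 sites that a few dynamic random links, often one, remove chimeras, and noted that linear stability cannot explain this. The rigorous theory of blinking systems [10] compares rapidly switched flows with their averages. We know of no earlier proof of the fragility reported in [9], and of no lifetime law for it.

Here we prove this fragility and show that it covers very different behaviours. *In all three systems of [9] the chimeras die almost surely, but their lifetime can be polynomial in the ring size or at least exponential in the coupling range.* In the second case fragility does not prevent observation.

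We treat circle maps first, then bistable maps, and then oscillators. All results are analytical.

## Coupled Map Lattices:

Each site $i$ of a ring of $N\ge 2k+1$ sites has $2k$ incoming links, with regular sources $i\pm1,\dots,i\pm k$. We use two rules, each applied afresh to the regular ring at every update.

- **The $p$-rule.** Each link independently, with probability $p$, takes a source uniform on $\{1,\dots,N\}$. This is the range used in [11], so a site may draw itself. For $p>0$ every assignment of sources has positive probability. This rule is the default.
- **The single-link rule.** One uniformly chosen link takes a source uniform among the sites other than its target.

**Lemma 1.** *Suppose that an event $E$ has conditional probability at least $q>0$, given the past, whenever the present state lies in a set $G$. Then almost surely either $E$ occurs or $G$ is visited only finitely often.*

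*Proof.* By Lévy's zero–one law, the conditional probability tends almost surely to the indicator of $E$. ∎

Our first system is the sine circle map lattice with $K=1$ and $k=1$. If site $i$ has sources $a,b$, then $x_{t+1}(i)=X \bmod 1\in[0,1)$, where

$$X=\Omega+(1-\epsilon)g(x_t(i))+\frac{\epsilon}{2}\{g(x_t(a))+g(x_t(b))\},\qquad g(x)=x-\frac{\sin2\pi x}{2\pi}.\tag{1}$$

The function $g$ is increasing, is convex on $[0,\frac12]$, and satisfies $g(1-x)=1-g(x)$. Call a site *laminar* if $x\le0.2$, and note that $g(0.2)<0.0487$.

Let $0<\Omega\le0.031$. A fully laminar ring then stays laminar under any links. Since $g'<0.7$ on $[0,0.2]$, it converges to the homogeneous fixed point $x^\star=\arcsin(2\pi\Omega)/2\pi$.

The parameter sets of [9] are A: $(\Omega,\epsilon)=(0.031,0.42)$ and B: $(\Omega,\epsilon)=(0.019,0.9616)$. At these values the regular ring shows laminar domains interrupted by bursts [12].

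**Theorem 1 (one link suffices).** *Take set A or B, any $N\ge6$ and any initial state. Use the single-link rule, or the $p$-rule with $p>0$. Almost surely, either all sites converge to $x^\star$, or from some time on the ring never contains six consecutive laminar sites.*

*Proof.* By Lemma 1 it suffices to make the whole ring laminar in at most $8N$ steps, starting from six consecutive laminar sites and rewiring one link per step. We use the link to advance one end of a laminar arc faster than the other end can erode.

Suppose that sites $1,\dots,n$ are laminar, with $5\le n<N$. For B suppose also that $x(n+1)\le0.57$. This holds initially with $n=5$. Replace the source $n+2$ of site $n+1$ by site 3.

The value $X$ increases with each input, and reduction modulo 1 can only lower it. So we may propagate upper bounds through (1). In the lists below, each arrow is one evaluation of (1), rounded upwards. Unlisted sites inside the arc have bound $0.2$, and those outside have bound $1$.

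For set A:

- Site 1: $0.2\to0.28\to0.33\to0.37\to0.40\to0.43\to0.47\to0.51\to1$.
- Sites $(n,n+1)$: $(0.2,1)\to(0.28,0.632)\to(0.28,0.502)\to(0.22,0.36)\to(0.2,0.2)$.

For set B:

- Sites $(1,2)$: $(0.2,0.2)\to(0.53,0.2)\to(0.545,0.32)\to(0.61,0.333)\to(0.621,0.40)\to(1,0.406)\to(1,1)$.
- Sites $(n,n+1,n+2)$: $(0.2,0.57,1)\to(0.36,0.2,1)\to(0.2,0.2,0.57)$.

The unlisted sites of the arc, including site 3, do stay laminar. Each has one laminar source, and its other source is at most $0.51$ (A) or $0.406$ (B). This gives $X<0.18$ and $X<0.197$ respectively.

For A, run the second list twice, moving the rewired link forward by one site in between. In eight steps the arc gains two sites and loses at most one. For B, run the second list three times. In six steps the arc gains three sites and loses at most two. In both cases the hypothesis is restored with $n+1$ in place of $n$.

The argument survives when the two ends meet. Read the bounds as statements about $x_t(j\bmod N)$ for $j\in\mathbb Z$. All bounds are at least $0.2$, so giving any site a laminar source cannot invalidate one. The rewired targets lie between $n+1$ and $n+3\le N+2$, so none is site 3. After fewer than $N$ cycles the ring is laminar. ∎

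This proof gives no useful time scale. At weaker coupling we can find the time scale exactly. Let $0.019\le\Omega\le0.031$ and consider two windows:

$$m=1:\quad 1.1\,\Omega\le\epsilon\le1.9\,\Omega,\qquad\qquad m=2:\quad 2.2\,\Omega\le\epsilon\le\tfrac18 .$$

Draw the initial values independently and uniformly from $[0,1)$. Let $T$ be the first time at which all sites are laminar. The Basin Stability [13] at time $t$, denoted $S(t)$, is the probability that laminar and non-laminar sites coexist at time $t$.

**Theorem 2 (exact Basin Stability).** *In either window the following hold.*

*(a) If $p=0$, then $S(t)\ge1-(1-\epsilon/25)^{\lfloor N/3\rfloor}$ for all $t$.*

*(b) If $p>0$, then $\mathbb E\,T\le C(N/p)^m$ for an absolute constant $C$.*

*(c) Let $N\to\infty$ with $p>0$ and $pN$ bounded. Put $\rho=2p/N$ if $m=1$, and $\rho=(p/N)^2$ if $m=2$. Then $\rho T$ converges in distribution to $\sum_{n\ge1}E_n/n^{m+1}$, where the $E_n$ are independent exponential variables of mean one. For $m=1$, uniformly in $t\ge1$,*

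$$S(t)=2\sum_{n\ge1}(-1)^{n-1}e^{-2n^2pt/N}+o(1).\tag{2}$$

*Proof. Step 1: an exact two-state rule.* Call a site a *burst* if $x\ge1-\epsilon$, and *undecided* if it is neither a burst nor laminar. Every site obeys

$$X\le0.156+0.875\,g(x),\tag{3}$$

so laminar sites stay laminar. Say that a site *wraps* if $X\ge1$. Since $X<1+\Omega$, it then becomes laminar. Each site therefore wraps at most once.

A burst with $j$ laminar sources and $j'$ burst sources satisfies

$$1+\Omega-g(\epsilon)-(2-j')\frac\epsilon2\ \le\ X\ <\ 1+\Omega-0.95\,j\,\frac\epsilon2 .$$

Here $g(\epsilon)\le g(\frac18)<0.0125$. In the first window we also have $g(\epsilon)\le\frac{2\pi^2}{3}\epsilon^3<0.05\,\Omega$. Hence:

- a burst never becomes undecided;
- it wraps if at least $m$ of its sources are bursts;
- it remains a burst if fewer than $m$ of its sources are non-laminar.

Call a burst *isolated* if both its ring neighbours are laminar. At $p=0$ it lasts forever. Each of $\lfloor N/3\rfloor$ disjoint triples starts as laminar–burst–laminar with probability $\epsilon/25$. This proves (a).

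*Step 2: undecided sites disappear.* By (3) and convexity, $X\le x-0.001$ on $[0.2,0.3]$. By concavity, $X\ge\Omega+(1-\epsilon)g(x)\ge x+0.006$ on $[0.7,1-\epsilon]$. In both cases it suffices to check the endpoints. So a site that is undecided at time $t+100$ was in $I=[0.3,0.7]$ at all times up to $t$. On $I$ we have $(1-\epsilon)g'>1.14$.

Fix the links and all initial values except $z=x_0(i)$. The *history* of $z$ records which sites wrap at each of the first $t$ steps. We claim that each history occupies an interval of $z$ on which all coordinates are smooth and nondecreasing. Indeed, on such an interval the next values $X$ are nondecreasing, so the set of sites that wrap next grows with $z$. The claim follows by induction.

These sets are nested, so each is determined by its size. There are at most $N$ wraps in all, and hence at most $\binom{t+N}{N}$ histories.

Within one history, the values of $z$ that keep site $i$ in $I$ form an interval. On it $dx_t(i)/dz\ge1.14^t$, because all terms of the chain rule are nonnegative. Therefore

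$$\mathbb P(\text{some site is undecided at time }t+100)\le N\binom{t+N}{N}1.14^{-t}.$$

At $t=50N$ this is at most $N(51e)^N1.14^{-50N}\le e^{-N}$. Each further step multiplies it by less than $0.9$. So all sites are decided after an expected time $O(N)$, and by $t_0=50N+100$ with probability at least $1-e^{-N}$.

*Step 3: the upper bound.* Suppose that all sites are decided and $n$ bursts remain. Each link has a burst as its source with probability at least $pn/N$. So the bursts wrap independently, each with probability at least

$$r_n=1-(1-pn/N)^2\quad(m=1),\qquad r_n=(pn/N)^2\quad(m=2).$$

Equality holds for isolated bursts. We have $\rho n^m/2\le r_n\le2p$. Since $(1-r)^n\le(1+nr)^{-1}$, the expected time spent with exactly $n$ bursts is at most

$$1+\frac{2}{\rho\,n^{m+1}}.\tag{4}$$

Summing over $n$ proves (b).

*Step 4: the limit law.* Let $t_1=t_0+\lceil p^{1/2-m}\rceil$. Then $p^mt_1$ is bounded and $\rho t_1\to0$.

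An initially isolated burst survives to $t_1$ if fewer than $m$ of its links are rewired at each step. These events are independent across sites, and their probability is at least $(1-2p^m)^{t_1}$, which is bounded below. So, for some $c\in(0,1)$, at least $cN$ bursts survive to $t_1$ with probability tending to one.

While $cN$ bursts remain, a burst with a burst neighbour wraps with probability at least $c(1-p)p^{m-1}$ per step. Thus the probability that a non-isolated burst remains at $t_1$ is at most $N\exp\{-c(1-p)p^{-1/2}\}+o(1)$, which tends to zero.

With probability tending to one, then, the number of bursts after $t_1$ is a Markov chain started from at least $cN$, in which each of $n$ bursts dies independently with probability exactly $r_n$. Fix $M$. By (4), $\rho$ times the expected time spent above $M$ is at most $\rho N+2/M$, and $\rho N\to0$.

To skip a level $j\le M$ from $n>j$, at least $n-j+1$ bursts must die together. Given that the chain leaves $n$, this has probability at most $\binom{n}{j-1}r_n^{\,n-j}\le n^j(2p)^{n-j}$. The sum over $n>j$ tends to zero. So the chain visits all of $M,\dots,1$ with probability tending to one.

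Its holding times at these levels are independent and geometric. Multiplied by $\rho$, they converge to $E_j/j^{m+1}$. Letting $M\to\infty$ gives the limit law.

For $m=1$ the limit has Laplace transform $\prod_n(1+u/n^2)^{-1}=\pi\sqrt u/\sinh\pi\sqrt u$. Its tail at $s$ is the classical series $2\sum_n(-1)^{n-1}e^{-n^2s}$ [14]. The limit law is continuous, so the tails converge uniformly. Finally $|S(t)-\mathbb P(T>t)|\le0.8^N$, which gives (2). ∎

Jabeen and Gupte [15] found numerically that non-spreading bursts follow a deterministic cellular automaton. Step 1 is an exact reduction of this kind that remains valid under rewiring. The last part of Step 4 follows the standard treatment of Kingman's coalescent [16].

The last burst dies by drawing itself as a source. In the second window, the single-link rule never removes an isolated burst.

We now turn to the bistable maps of [9], with coupling range $k$:

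$$x_{t+1}(i)=(1-\epsilon)y_t(i)+\epsilon h_t(i),\qquad y_t(i)=f(x_t(i)).\tag{5}$$

The field $h_t(i)$ is the mean of $y_t$ over the $2k$ sources of site $i$, and

$$f(x)=\begin{cases}-x/2-4/3,&-1\le x<-2/3,\\ 3x/2,&-2/3\le x<2/3,\\ 13/5-12x/5,&2/3\le x\le1.\end{cases}$$

Ref. [9] uses $\epsilon=0.2,\ 0.25,\ 0.3,\ 0.35$. Here we call a state a *chimera* if sites with $x<-2/3$ coexist with sites with $x>0$. In a given field, the former contract by the factor $(1-\epsilon)/2$. For $\epsilon<1/3$ the latter expand by at least $3(1-\epsilon)/2>1$. Two such groups, if they persist, have conditional Lyapunov exponents of opposite signs.

For $0<\epsilon<1/3$ put $\delta=1/3-\epsilon$. Call positive numbers $(\varphi,\psi,H_-,H_+)$, all less than 1, *admissible* if

$$\varphi\le1-\tfrac{12}5(\delta+\epsilon H_+),\quad\ \psi\le1-\tfrac12(\delta+\epsilon H_-),\quad\ \epsilon H_-\le\delta\varphi,\quad\ (1-\epsilon)\psi-\epsilon H_+>\tfrac23 .$$

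A site is *upper* if $y\ge\varphi$ and *lower* if $y\le-\psi$. Substitution shows that the following choices are admissible:

$$\left(1-\tfrac{11}4\delta,\ 1-\tfrac34\delta,\ \tfrac75\delta,\ \tfrac25\delta\right)\quad\text{for every }0<\epsilon<\tfrac13,\tag{6}$$

$$\left(0.64,\ 0.89,\ 0.42,\ \tfrac1{12}\right)\quad\text{for }\epsilon=0.2.\tag{7}$$

**Lemma 2.** *If the field at a site lies in $[-H_-,H_+]$, then its next values $x'$ and $y'=f(x')$ satisfy*

$$\min(\tfrac32x',\varphi)\le y'\le\max(\tfrac32x',-\psi).\tag{8}$$

*An upper site stays upper, with $x'>0$. A lower site stays lower, with $x'<-2/3$.*

*Proof.* We have $-\frac23-\delta-\epsilon H_-\le x'\le\frac23+\delta+\epsilon H_+$. On this range the first two conditions give $f\in[\varphi,1]$ on the right branch and $f\in[-1,-\psi]$ on the left branch. This proves (8). For an upper site the third condition gives $x'\ge(\frac23+\delta)\varphi-\epsilon H_-\ge\frac23\varphi$. For a lower site the fourth gives $x'<-\frac23$. ∎

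If every site is upper or lower, and a fraction $r$ of the sources of a site are upper, then its field satisfies

$$(1+\varphi)r-1\le h\le(1+\psi)r-\psi.\tag{9}$$

This already limits what a few links can do. Take $N=100$, $k=25$ and $\epsilon=0.2$, as in [9], with the constants (7). Place two upper domains of 22 sites opposite each other, and make the other sites lower. Every site has between 21 and 23 upper regular sources. If at most two of its links are rewired, then $0.38\le r\le0.5$, and (9) keeps its field in range. *This chimera lasts forever under any rewiring of at most two links per site per step.*

For the $p$-rule we use Hoeffding's inequality [17]. The average of $n$ independent variables with values in an interval of length $D$ exceeds its mean by more than $\eta D$ with probability at most $e^{-2n\eta^2}$. The same holds for deviations below the mean.

**Theorem 3 (fragility, and the threshold $1/3$).**

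*(a) Let $3/17<\epsilon\le1$ and $p>0$. From every initial state, almost surely either all sites converge to $-8/9$, or $\liminf_t\min_ix_t(i)\ge0$. In both cases the chimera disappears for good.*

*(b) Let $0<\epsilon<1/3$ and $0\le p\le1$, and use (6). Suppose that every site starts upper or lower, and that the fraction of upper sites among the regular sources of each site is within $\delta/160$ of $1/2$. Then every site keeps its class up to time $t$ with probability at least $1-2Nt\,e^{-k\delta^2/6400}$.*

*(c) Let $\epsilon\le 1$ and $\epsilon p>1/3$. Put $\eta=(\epsilon p-\frac13)/4$ and $t_*=\lceil1/\eta\rceil$. From every initial state, the probability of a chimera at any given time $t\ge t_*$ is at most $2Nt_*e^{-4k\eta^2}$.*

For large $k$ the states in (b) exist for every $N$: alternate the two classes. If $2k$ divides $N$, alternating domains of $k$ sites also qualify.

Now let $k\to\infty$ with $\log N=o(k)$. Below $\epsilon=1/3$, these chimeras last exponentially long at every $p$. Above it, sufficiently large $p$ removes all chimeras in a bounded number of steps, with probability tending to one.

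*Proof.* (a) Fix $d>0$ and suppose that $x(j)\le-d$. Let every link in the ring take $j$ as its source. Site $j$ then follows $f$ and converges to $-8/9$, uniformly in its starting value. All fields do the same.

For $x\ge0$ we have $(1-\epsilon)f(x)-x\le\max(0,\frac13-\epsilon)<\frac89\epsilon$. So after a bounded delay every nonnegative coordinate falls by a fixed amount per step, while negative coordinates stay negative. All sites are negative after a bounded time.

From then on, under any links, the maximum $M$ obeys $M'\le\max(\frac32M,-\frac56)$. The ring therefore enters $[-1,-\frac56]^N$ and contracts to $-8/9$. Apply Lemma 1 for $d=1,\frac12,\frac13,\dots$

(b) By (6) and (9), the field is in range whenever $|r-\frac12|\le\delta/80$. The upper fraction of the whole ring is the average of the fractions among regular sources. So, while the classes are unchanged, $|\mathbb E r-\frac12|\le\delta/160$ for every $p$. Hoeffding's inequality bounds the probability of $|r-\mathbb Er|>\delta/160$ by $2e^{-k\delta^2/6400}$. Lemma 2 and a union bound finish the proof.

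(c) A ring whose sites all have the same strict sign keeps that sign. Otherwise let $\Delta=\max x-\min x$. Since $f$ preserves signs and $|f(x)|\le\frac32|x|$, the values $y$ lie in an interval of length $\frac32\Delta$.

In the conditional mean of (5), the weight $\epsilon p$ falls on the ring average of $y$, which is common to all sites. Except with probability $2Ne^{-4k\eta^2}$, every field is within $\frac32\eta\Delta$ of its conditional mean. In that case

$$\Delta'\le\tfrac32(1-\epsilon p+2\eta)\Delta=(1-3\eta)\Delta .$$

Apply this to the $t_*$ steps before $t$. It gives $\Delta\le2e^{-3}$, whereas a chimera needs $\Delta>2/3$. ∎

Part (b) uses prepared states. Basin Stability concerns random ones, and we can treat these at the first coupling strength of [9].

**Theorem 4 (Basin Stability tends to one).** *Let $\epsilon=0.2$, and draw the initial values independently and uniformly from $[-1,1]$. There is an absolute constant $c>0$ such that the following holds for all $p\in[0,1]$, all $N\ge2k+1$ and all $t\ge27$. With probability at least $1-8Nt\,e^{-ck}$, at least a third of the sites have $x>0$ at all times from 27 to $t$, and at least a third have $x<-2/3$ at all those times.*

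*Proof.* Use (7). We enclose $y_t(i)$ between two fixed functions of $y_0(i)$, and show that their averages reproduce the field bounds assumed.

Put $s_t=(5/6)^t$ and

$$G_t=0.42-0.35\,s_t,\qquad (F_0,F_1,F_2,F_3)=(-0.05,-0.02,0,0),\qquad F_t=\tfrac1{12}\ \ (t\ge4),$$

$$\alpha_t=\tfrac14\sum_{u<t}s_uG_u,\qquad\beta_t=\tfrac14\sum_{u<t}s_uF_u .$$

Write $[z]_a^b$ for $z$ clipped to $[a,b]$. If $-G_u\le h_u(i)\le F_u$ for all $u<t$, then

$$\left[\frac{y_0(i)-\alpha_t}{s_t}\right]_{-1}^{\varphi}\le y_t(i)\le\left[\frac{y_0(i)+\beta_t}{s_t}\right]_{-\psi}^{1}.\tag{10}$$

This follows by induction from (8). Indeed $\frac32x'=1.2y+0.3h$, while $1.2\varphi-0.3G_u\ge\varphi$ and $-1.2\psi+0.3F_u\le-\psi$.

The expectations of the two sides of (10) are

$$e_t^-=-1+\int_{-1}^{\varphi}\mathbb P(y_0>\alpha_t+s_tv)\,dv,\qquad e_t^+=-\psi+\int_{-\psi}^{1}\mathbb P(y_0>s_tv-\beta_t)\,dv .$$

From the three branches of $f$,

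$$\mathbb P(y_0>z)\ge Q(z):=\tfrac12-\tfrac z3-\tfrac5{24}\left(z-\tfrac15\right)_+\qquad(z\ge-1),$$

with equality on $[-\frac56,1]$. We claim that, with $\eta=5\times10^{-4}$,

$$e_t^-\ge-G_t+\eta,\qquad e_t^+\le F_t-\eta\qquad(t\ge1).\tag{11}$$

For the first inequality write $s=s_t\in[0,\frac56]$. Then $\alpha_t=0.63(1-s)-\frac{63}{220}(1-s^2)$ is convex in $s$, and $Q$ is concave and decreasing. So the lower bound for $e_t^-+G_t$ obtained from $Q$ is concave in $s$. It exceeds $0.003$ at $s=0$ and $0.005$ at $s=\frac56$. This proves the first inequality.

For the second, $-\frac1{60}\le\beta_t<0.044$, so all arguments lie in $[-\frac56,1]$. Integration gives

$$e_t^+=0.055+0.63\beta_t-0.03465\,s-\frac{5}{48s}\left(s-\beta_t-\tfrac15\right)_+^2 .$$

For $t=1,2,3$ this is below $-0.033$, $-0.018$ and $-0.003$ respectively. For $t\ge4$ it is below $0.055+0.63\times0.044<\frac1{12}-\eta$. This proves (11). At $t=0$ we use $y_0$ itself on both sides of (10). Its mean is $-19/360$, so (11) holds there too.

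Now average one side of (10) over the sources of site $i$ at time $t$. Given the initial data, the sources are independent. The conditional mean of this average is a mixture of the average over the regular sources and the average over the ring. Each of these involves at least $2k$ independent initial values.

Three uses of Hoeffding's inequality, each with deviation $\eta/2$, show that the source average misses $e_t^\pm$ by more than $\eta$ on the harmful side with probability at most $3e^{-ck}$, where $c=\eta^2/4$. So, outside an event of probability $6Nt\,e^{-ck}$, (10) and (11) give the field bounds by induction at all times before $t$.

Finally, $\alpha_t<0.3437$, $\beta_t<0.044$ and $s_{26}<1/114$. By (10), from time 26 on every site with $y_0>0.35$ is upper and every site with $y_0<-0.06$ is lower. These conditions have probabilities $0.352\ldots$ and $0.48$. Each holds for at least $N/3$ sites except with probability $e^{-ck}$. Lemma 2 completes the proof. ∎

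The lower group is coherent in the following sense. The difference $\xi$ between two lower sites $i,j$ at ring distance $d$ obeys $\xi'=-\frac12(1-\epsilon)\xi+\epsilon\{h(i)-h(j)\}$. The conditional means of the two fields differ by at most $(d+1)/k$, and each field has conditional variance at most $2p/k$. So nearby lower sites agree up to errors that vanish as $k\to\infty$. A test with a fixed tolerance, such as the $10^{-4}$ used in [9], need not detect this coherence at finite $k$.

## Coupled Limit Cycle Oscillators:

The last system of [9] is a ring of conjugately coupled Stuart–Landau oscillators with variables $(x_j,y_j)$. In terms of $w_j=e^{-\mathrm i\pi/4}(x_j+\mathrm iy_j)$ it reads

$$\dot w_j=(\mu+\mathrm i\omega-|w_j|^2)w_j+\sigma(A\bar w)_j,\qquad\sigma=\epsilon\,\frac{2k+1}{2k},\quad\mu=1-\sigma.\tag{12}$$

The matrix $A$ averages over the site itself and its $2k$ sources. The links are redrawn at intervals $\tau$.

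Put $q=\sqrt{\sigma^2-\omega^2}$ and $R^2=\mu+q$. We assume

$$0<\omega<\sigma,\qquad R^2>\max\{0,\,2(1-\epsilon)\}.\tag{13}$$

Ref. [9] takes $\omega=0.5$, $\epsilon=0.9$, and $k=35$ or $2$. In both cases $R^2>0.85$, so (13) holds.

**Theorem 5.** *Assume (13) and $p>0$. There is $\tau_0>0$, depending on the parameters and on $N$, such that for $\tau\le\tau_0$ and every initial state, $\max_{i,j}|w_i-w_j|\to0$ almost surely.*

*Proof.* The largest modulus $M$ obeys $\dot M\le(1-M^2)M$, so we may work in the absorbing set $M\le2$.

The real-linear map $Lw=(\mu+\mathrm i\omega)w+\sigma\bar w$ has eigenvalues $\mu\pm q$. Let $w^\star$ be an eigenvector for $\mu+q$ with $|w^\star|=R$. The homogeneous states $\pm w^\star$ are equilibria for every choice of links.

*Local convergence.* We use the Lyapunov method for fast switching [10]. The mean matrix $\mathbb EA$ is symmetric and stochastic with positive diagonal, so its eigenvalues $\lambda$ lie in $(-1,1]$. In radial and tangential coordinates at $w^\star$, the averaged linearization splits into the blocks

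$$\begin{pmatrix}-2R^2-q(1-\lambda)&-\omega(1+\lambda)\\ \omega(1-\lambda)&-q(1+\lambda)\end{pmatrix}.$$

Each has negative trace and positive determinant. So some positive definite quadratic form $V$ obeys $\dot V\le-2bV$ along this linear system, with $b>0$.

One switching interval sends a deviation $e$ to $e'=e+\tau J_Ae+O(\tau^2|e|+\tau|e|^2)$, where the Jacobian $J_A$ is affine in $A$. Hence $\mathbb EV(e')\le(1-b\tau)V(e)$ when $\tau$ is small and $V(e)<v$, for some small $v>0$. By the supermartingale maximal inequality and convergence theorem, a state with $V<v/2$ converges to $w^\star$ with probability at least $1/2$. The same holds at $-w^\star$.

*Reaching these neighbourhoods.* Let $\nu$ be a nonzero real-linear functional with $\nu(Lw)=R^2\nu(w)$. Suppose first that $\nu(w_j)\ne0$ for some $j$, and let all links take $j$ as their source. Then $\dot w_j=Lw_j-|w_j|^2w_j$, so $w_j(t)$ is a positive multiple of $e^{Lt}w_j(0)$. Its direction tends to that of $\pm w^\star$, and hence its modulus tends to $R$.

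For $d=w_i-w_j$ we use the identity

$$\langle|a|^2a-|b|^2b,\ a-b\rangle=\tfrac12(|a|^2+|b|^2)|a-b|^2+\tfrac12(|a|^2-|b|^2)^2 .$$

It gives $\frac12\frac{\mathrm d}{\mathrm dt}|d|^2\le(1-\epsilon-\frac12|w_j|^2)|d|^2$. By (13), all sites converge to the limit of site $j$.

Suppose instead that all sites lie on the line $\ker\nu$, and that $d(0)=w_i(0)-w_j(0)\neq0$ for some pair. Use $j$ as the only source for one interval. Then

$$\frac{\mathrm d}{\mathrm dt}\nu(w_i)=(R^2-|w_i|^2)\,\nu(w_i)-\epsilon\,\nu(\bar d).$$

Since $\omega\neq0$, the eigenline $\ker\nu$ is neither the real nor the imaginary axis. So $|\nu(\bar d(0))|$ is a fixed positive multiple of $|d(0)|$. Also $d(t)=d(0)+O(\tau|d(0)|)$ during the interval. For small $\tau$ the forcing term therefore keeps its sign, and $\nu(w_i(\tau))\ne0$. The first case now applies.

Thus some finite link sequence takes each non-homogeneous state into one of the two open sets $V<v/2$. By continuity and compactness, finitely many sequences serve for all states with $M\le2$ and $\max|w_i-w_j|\ge1/n$. Lemma 1, applied for every $n$, gives synchronization at the switching times. Differences grow by at most a bounded factor in between. ∎

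## Conclusions:

We have proved the fragility observed in [9] for all three of its systems, at its own parameter values and for arbitrary ring sizes and initial states. For the circle maps a single moving link suffices.

The time this takes depends strongly on the system. Weakly coupled circle maps lose their chimeras on the scale $N/p$ or $(N/p)^2$, with an explicit limit law. Bistable maps with $3/17<\epsilon<1/3$ also lose them almost surely, yet can keep them for a time exponential in $k$. At $\epsilon=0.2$, with $N$ proportional to $k$ and any $p>0$, the Basin Stability tends to zero if $t\to\infty$ first, and to one if $k\to\infty$ first.

Some questions remain open. Theorems 1 and 5 give no useful bounds on the collapse time. The exponents in Theorems 3(b) and 4 are small, so those results describe large $k$ and make no prediction at $k=25$. We have not proved a matching upper bound on the exponential lifetime.
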